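\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{On the rational points of $X_{ns}^+(49)$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
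\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\maketitle

\begin{abstract}
Furio and Lombardo proved that the modular curve $X_{ns}^+(49)$ has seven rational points, all CM. Their argument combines modularity and level lowering with extensive machine computations on curves of genus $3$. We give a short proof that can be checked by hand. The problem leads to two twists of the Klein quartic. We bound their ranks by $1$ and $2$ using the units of $\Z[\zeta_7]$, and we show that any three points in the relevant $7$-adic disc are independent in the Jacobian. The known points then leave no room for others.
\end{abstract}

\section{Introduction}

Let $E/\Q$ be an elliptic curve. The Galois action on its torsion points gives representations
\[
\rho_{E,N}:\Gal(\overline{\Q}/\Q)\to\Aut(E[N])\cong\GL_2(\Z/N\Z),
\]
and, in the limit over the powers of a prime $p$, a representation with values in $\GL_2(\Z_p)$. When $E$ has no complex multiplication the latter has open image, by a theorem of Serre \cite{Serre}, and Mazur's Program B \cite{Mazur} asks which images occur.

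Rouse, Sutherland and Zureick-Brown \cite{RSZB} answered this question up to finding the rational points on the non-split Cartan curves $X_{ns}^+(N)$, for $N\in\{25,27,49,121\}$ or $N\ge19$ prime, and on two curves of level $49$ and genus $9$. Levels $27$ and $121$ are treated in \cite{BBHJM} and \cite{Jaswal}, and the two curves of genus $9$ in \cite{APZB} and \cite{Tho}. This article concerns $X_{ns}^+(49)$, which has genus $69$. We give a new proof of the main result of \cite{FL}.

\begin{theorem}[Furio--Lombardo]\label{thm: main}
The set $X_{ns}^+(49)(\Q)$ consists of exactly seven points. They are CM points, of discriminants $-4$, $-8$, $-11$, $-16$, $-43$, $-67$ and $-163$.
\end{theorem}

As in \cite{FL}, the difficulty lies in a norm equation. Throughout, we put
\[
F(u,v)=u^3+u^2v-2uv^2-v^3.
\]

\begin{theorem}\label{thm: norm equation}
Let $u,v$ be coprime integers such that $F(u,v)$ is a seventh power. Then, up to sign, $(u,v)$ is one of
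\[
(1,0),\ (0,-1),\ (-1,1),\qquad (-1,-1),\ (-1,2),\ (2,-1),\qquad (-9,5),\ (5,4),\ (4,-9).
\]
\end{theorem}

Furio and Lombardo handle such equations by passing to $a^2+28b^3=27c^7$. Modularity, level lowering and a study of $25$ orbits of newforms lead them to three plane quartics. They find the rational points of these by computer, through $2$-descents over octic fields, a Mordell--Weil sieve and numerical Coleman integration. A Thue solver and an algorithm for Galois images finish the argument. We know of no other proof. In particular, Arango-Pi\~neros and Zureick-Brown \cite{APZB}, who solve the companion equation $F(u,v)=7z^7$ by reducing it to the Klein quartic itself, quote \cite{FL} for $F(u,v)=z^7$ and for Theorem \ref{thm: main}.

The proof below needs neither modular forms nor any of these computations. It has four steps.
\begin{enumerate}[(1)]
\item A rational point of $X_{ns}^+(49)$ maps to a point $[u:v]$ of $X_{ns}^+(7)\cong\PP^1$ for which $F(u,v)$ is a seventh power. This reduction is due to Furio and Lombardo, building on \cite{Furio}. We include a short proof.

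\item Factoring $F$ over $\Q(\zeta_7)^+$, we attach to each solution a rational point on one of two twists $C_0,C_1$ of the Klein quartic. The point lies in a prescribed $7$-adic residue disc. This construction of twists appears in \cite{APZB}, the work closest to ours, where the reduction to the Klein quartic is credited to Najman. Their equation leads to the trivial twist. Ours leads to twists of positive rank, and the new part of the proof is the treatment of these in the next two steps.

\item The Jacobians of $C_0$ and $C_1$ have rank at most $1$ and $2$ over $\Q$. We use the $(1-\zeta_7)$-descent that Faddeev \cite{Faddeev} introduced for quotients of Fermat curves. For $C_0$ we add one local condition, an explicit instance of the duality used by McCallum in \cite{McC88}.

\item Any three points of the residue disc are linearly independent in the Jacobian. Thus $C_0$ accounts for at most one solution and $C_1$ for at most two, and that many are already known. This is a form of Chabauty's method that requires no generators of a Mordell--Weil group. The idea of applying the method to Fermat quotients at the bad prime is McCallum's \cite{McC94}, and independence of points on twists is the theme of Stoll's paper \cite{Stoll}.
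\end{enumerate}

Section \ref{sec: prelim} states the standard results that we use. In Section \ref{sec: modular} we carry out step (1) and deduce Theorem \ref{thm: main} from Theorem \ref{thm: norm equation}. Step (2) occupies Section \ref{sec: quartics}, and steps (3) and (4) occupy Section \ref{sec: points}.

\subsection{A further application}

For one of the two curves of genus $9$, the argument of \cite{APZB} takes from \cite{FL} the solution of $x^3-4x^2y+3xy^2+y^3=z^7$ in coprime integers. The left-hand side equals $F(x-y,-y)$, so Theorem \ref{thm: norm equation} supplies this input to the classification of $7$-adic images as well.

\paragraph{Calculations.} No step relies on a computer. The longest calculations are a few norms in a cubic field and two point counts, over $\F_{17}$ and $\F_{19}$.

\section{Preliminaries}\label{sec: prelim}

\subsection{The seventh cyclotomic field}

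Let $\zeta$ be a primitive seventh root of unity, and put $\theta=\zeta+\zeta^{-1}$, $L=\Q(\zeta)$ and $K=\Q(\theta)$. The rings of integers $\OO_L=\Z[\zeta]$ and $\OO_K=\Z[\theta]$ are principal ideal domains \cite[Chapter 11]{Washington}. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$, and write $\theta_i=\sigma^i(\theta)$, with indices modulo $3$. Then
\[
\theta_{i+1}=\theta_i^2-2,\qquad \theta_0+\theta_1+\theta_2=-1,\qquad F(u,v)=N_{K/\Q}(u-\theta v).
\]
The prime of $K$ above $7$ is generated by $\pi=\theta-2$, and also by each $\theta_i-\theta_{i+1}$. We have $\OO_K/7\OO_K=\F_7[\pi]/(\pi^3)$ and $\OO_K/2\OO_K=\F_8$. The identity $F(c+2v,v)=c^3+7c^2v+14cv^2+7v^3$ shows that, for coprime $u,v$,
\begin{equation}\label{eq: F at 7}
49\nmid F(u,v),\qquad\text{and}\qquad 7\mid F(u,v)\iff u\equiv2v\pmod 7.
\end{equation}

We write $k=\Q_7(\zeta)$ and $\OO=\Z_7[\zeta]$, and let $\mm$ be the maximal ideal of $\OO$. Every element of $1+7\pi\OO=1+\mm^8$ is a seventh power in $k$, as one sees by taking logarithms. A unit of $\Z_7$ that is a norm from $\Q_7(\zeta_{49})$ is congruent to $1$ modulo $49$ \cite[Chapter V, \S1]{Neukirch}.

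\subsection{Non-split Cartan curves}

By a \emph{Cartan subring} of $\End(E[49])$ we mean a subring $R$ which, in some basis of $E[49]$, consists of all the matrices $\left(\begin{smallmatrix}a&3b\\ b&a\end{smallmatrix}\right)$. Then $R/7R\cong\F_{49}$, so each non-zero element of $R$ is a unit or $7$ times a unit. The normaliser of $R$ in $\Aut(E[49])$ is the group $C_{ns}^+(49)$. It contains $R^\times$ with index $2$, and the elements of the other coset have trace $0$.

For $E/\Q$, the moduli interpretation \cite[Section 2]{RSZB} identifies the geometric points of $X_{ns}^+(49)$ above $j(E)$ with the $\Aut(E_{\overline\Q})$-orbits of Cartan subrings. Galois acts on these by conjugation through $\rho_{E,49}$.

\begin{lemma}\label{lemma: twelfth powers}
Suppose that $R\subset\End(E[49])$ represents a rational point of $X_{ns}^+(49)$, and let $g\in\operatorname{Im}\rho_{E,49}$. Then $g^{12}\in R$. If moreover the group $(g-1)E[49]$ is cyclic, then $g^{12}=1$.
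\end{lemma}

\begin{proof}
The orbit of $R$ under $\Aut(E_{\overline\Q})/\{\pm1\}$ has at most three elements, and $g$ permutes them. So $g^6$ normalises $R$, and $g^{12}\in R$. The image of a non-zero element of $R$ contains $E[7]$, which is not cyclic, while the image of $g^{12}-1$ is contained in that of $g-1$.
\end{proof}

The curve $X_{ns}^+(7)$ is a projective line over $\Q$, with $j$-map
\[
\frac{64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3}{(t^3-7t^2+7t+7)^7};
\]
see \cite[Section 1.4]{Zywina}. In the coordinates $[u:v]$ given by $t=3+2u/v$, this becomes
\begin{equation}\label{eq: j map}
j=\frac{G(u,v)^3}{F(u,v)^7},\qquad G=(2u+3v)(u^2+3uv+4v^2)(2u^2-uv+v^2)(5u^2+8uv-v^2).
\end{equation}
At $(u,v)=(\theta,1)$ the four factors of $G$ have norms $-7$, $49$, $49$, $-49$. Hence the resultant of $F$ and $G$ is $\pm7^7$.

\subsection{Descent and integration on Jacobians}\label{subsec: jacobians}

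Let $C$ be a smooth projective curve with a rational point over a field $M$ of characteristic $0$. We identify its Jacobian $J$ with the dual of $J$ in the usual way. The following is the standard description of the Kummer map of an isogeny, composed with the Weil pairing; see \cite[Section 2]{Schaefer}.

\begin{proposition}\label{prop: descent map}
Let $\phi:J\to J$ be an isogeny of degree $7$ over $M$. Suppose that the kernel of the dual isogeny is generated by the class of an $M$-rational divisor $\Delta$, and let $\lambda\in M(C)$ have divisor $7\Delta$. Then there is an injective homomorphism
\[
\delta_M:J(M)/\phi J(M)\to M^\times/M^{\times7}
\]
that sends the class of an $M$-rational divisor $\sum n_PP$ of degree $0$, disjoint from $\Delta$, to $\prod\lambda(P)^{n_P}$.
\end{proposition}

Since $C(M)\neq\emptyset$, every element of $J(M)$ is represented by an $M$-rational divisor, which can be chosen to avoid any given finite set of points.

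Now let $M=k$. Through the logarithm of $J$, each regular differential $\omega$ on $C$ defines a homomorphism $J(k)\to k$, written $x\mapsto\int_x\omega$. We need two of its properties; see \cite{MP} and \cite[Section 1]{LT}.
\begin{enumerate}[(a)]
\item For an automorphism $\psi$ of $C$ over $k$, we have $\int_{\psi x}\omega=\int_x\psi^*\omega$.
\item Suppose that $P,Q\in C(k)$ reduce to the same smooth point on a model over $\OO$. Then $\int_{[P-Q]}\omega$ is found by expanding $\omega$ in a parameter on that residue disc and integrating term by term.
\end{enumerate}
Property (b) does not require good reduction. By the N\'eron mapping property, $P\mapsto[P-Q]$ maps the disc by integral power series into the formal group of the N\'eron model, where the logarithm is the formal one.

\section{From rational points on $X_{ns}^+(49)$ to a norm equation}\label{sec: modular}

\begin{proposition}\label{prop: seventh power}
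Let $[u:v]$, with $u,v$ coprime integers, be the image in $X_{ns}^+(7)$ of a rational point of $X_{ns}^+(49)$. Then $F(u,v)$ is a non-zero seventh power.
\end{proposition}

\begin{proof}
Since $F$ is irreducible, $F(u,v)\ne0$, so the point is not a cusp. Let $E/\Q$ have the $j$-invariant \eqref{eq: j map}, and let $p$ be a prime with $e=\ord_pF(u,v)>0$.

Suppose that $p=7$. By \eqref{eq: F at 7} we have $e=1$ and $u\equiv2v\pmod7$. All four factors of $G(u,v)$ are then divisible by $7$, so $j(E)\equiv0\pmod7$. Thus $E$ acquires good reduction over a tame extension of $\Q_7$, and the reduction is ordinary because $7\equiv1\pmod3$. Let $I$ be the inertia group of that field. For $g\in\rho_{E,49}(I)$, the group $(g-1)E[49]$ lies in the kernel of reduction on $E[49]$, which is cyclic. Hence $g^{12}=1$ by Lemma \ref{lemma: twelfth powers}. But $\det\rho_{E,49}$ is the cyclotomic character modulo $49$, whose order on $I$ is divisible by $7$ by tameness. This is a contradiction.

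So $p\ne7$. Then $p\nmid G(u,v)$ and $\ord_pj(E)=-7e$. By the theory of the Tate curve \cite[Chapter V]{Silverman}, the image of inertia at $p$ contains an element with matrix $\pm\left(\begin{smallmatrix}1&7e\\0&1\end{smallmatrix}\right)$. Lemma \ref{lemma: twelfth powers}, applied to its square, gives $49\mid24\cdot7e$. Hence $7\mid e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} assuming Theorem \ref{thm: norm equation}]
The nine pairs in Theorem \ref{thm: norm equation} satisfy $F(u,v)=1$. By Proposition \ref{prop: seventh power}, every rational point of $X_{ns}^+(49)$ therefore has $j=m^3$, with $m=G(u,v)$ as in the table below. The discriminants come from the classical list of rational CM $j$-invariants \cite[Appendix A, \S3]{Silverman}.
\begin{center}
\begin{tabular}{ccc}
\toprule
$(u,v)$ & $m$ & CM discriminant\\
\midrule
$(1,0)$ & $20$ & $-8$\\
$(0,-1)$ & $12$ & $-4$\\
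$(-1,1)$ & $-32$ & $-11$\\
$(-1,-1)$ & $-960$ & $-43$\\
$(-1,2)$ & $-5280$ & $-67$\\
$(2,-1)$ & $66$ & $-16$\\
$(-9,5)$ & $-640320$ & $-163$\\
$(5,4)$ & $2^2\cdot11\cdot23\cdot149\cdot269$ & none\\
$(4,-9)$ & $2^3\cdot17^2\cdot19\cdot29\cdot149$ & none\\
\bottomrule
\end{tabular}
\end{center}

We first show that exactly one rational point lies above each of the seven CM values. Let $E/\Q$ have such a $j$-invariant, and let $M$ be its CM field. The discriminant is a non-square modulo $7$, so $R_0=\End(E_{\overline\Q})\otimes\Z/49\Z$ is a Cartan subring. It is Galois stable, and so gives a rational point.

Suppose that $R$ also represents a rational point. The image of $\Gal(\overline\Q/M)$ commutes with $R_0$, hence lies in $R_0^\times$. As $M\cap L=\Q$, it contains an element $g$ with $\det g\equiv-1\pmod7$. In $R_0/7R_0=\F_{49}$ this says $g^8=-1$, so $g^{12}$ reduces to a square root of $-1$, which is not in $\F_7$. Thus $1$ and $g^{12}$ span $R_0$. Lemma \ref{lemma: twelfth powers} gives $R_0\subseteq R$, that is, $R=R_0$.

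It remains to exclude the last two rows. Put $d=m^3-1728$. The curve
\[
E:\ y^2=x^3-3mdx+2d^2
\]
has $j$-invariant $m^3$ and discriminant $2^{12}3^6d^3$.
\begin{itemize}
\item For $(5,4)$ take $p=17$. Then $m\equiv6$ and $d\equiv1$, so the reduction is $y^2=x^3-x+2$. The right-hand side is a non-square for $x=4,5,-3,-4,-7$ and a non-zero square otherwise. There are $25$ points, and $a_p=-7$.
\item For $(4,-9)$ take $p=19$. Then $m\equiv0$ and $d\equiv1$, so the reduction is $y^2=x^3+2$. The right-hand side is a non-zero square when $x^3\in\{7,-1\}$ and a non-square otherwise. There are $13$ points, and $a_p=7$.
\end{itemize}
Since $\Aut(E_{\overline\Q})=\{\pm1\}$, a rational point above $j(E)$ would give a Cartan subring $R$ normalised by $g=\rho_{E,49}(\mathrm{Frob}_p)$. The trace $\pm7$ of $g$ is non-zero modulo $49$, so $g\in R$. However, the eigenvalues of $g$ modulo $7$ are $\pm2$ for $p=17$ and $\pm3$ for $p=19$, and no element of $R/7R=\F_{49}$ has two distinct eigenvalues in $\F_7$.
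\end{proof}

We now turn to Theorem \ref{thm: norm equation}.

\section{From the norm equation to two twists of the Klein quartic}\label{sec: quartics}

By a \emph{solution} we mean a pair of coprime integers $(u,v)$, taken up to sign, for which $F(u,v)$ is a seventh power. By \eqref{eq: F at 7}, a solution has $7\nmid F(u,v)$ and $u\not\equiv2v\pmod7$. The next statement is a form of Kummer's lemma on units.

\begin{lemma}\label{lemma: kummer}
Let $(u,v)$ be a solution. If $u-\theta v\equiv c\varepsilon\pmod7$ with $c\in\Z$ and $\varepsilon\in\OO_K^\times$, then $u-\theta v=\varepsilon\gamma^7$ for some $\gamma\in\OO_K$ prime to $\pi$.
\end{lemma}

\begin{proof}
A prime dividing both $u-\theta_iv$ and $u-\theta_{i+1}v$ would divide $\theta_i-\theta_{i+1}$, which is impossible as $7\nmid F(u,v)$. So the three factors of $F(u,v)$ are pairwise coprime, and $u-\theta v=\varepsilon\varepsilon'\gamma^7$ with $\varepsilon'$ a unit and $\gamma$ prime to $\pi$.

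The group $\Gamma=(\OO_K/7\OO_K)^\times/\F_7^\times\cong\{1+a\pi+b\pi^2: a,b\in\F_7\}$ has order $49$ and exponent $7$. It is generated by the units $\theta-1=1+\pi$ and $\theta\equiv2(1+4\pi)$, because $(1+\pi)^4\not\equiv1+4\pi$. Since $\OO_K^\times/\OO_K^{\times7}$ also has order $49$, it maps isomorphically onto $\Gamma$. By hypothesis $\varepsilon'$ is trivial in $\Gamma$, so it is a seventh power.
\end{proof}

\begin{lemma}\label{lemma: two classes}
The map $(u,v)\mapsto(v,-u-v)$, of order $3$, permutes the solutions. Each orbit contains a solution with $v\equiv nu\pmod7$ for some $n\in\{0,1\}$.
\end{lemma}

\begin{proof}
The map preserves $F$. In terms of $u/v$, its orbits on $\PP^1(\F_7)$ are $\{\infty,0,6\}$, $\{1,3,5\}$, $\{2\}$ and $\{4\}$. We know that $u/v\not\equiv2$. Suppose that $u/v\equiv4$. The unit
\[
\varepsilon=\theta^4(\theta-1)=4+6\theta-7\theta^2
\]
is congruent to $4-\theta$ modulo $7$, so $u-\theta v=\varepsilon\gamma^7$ by Lemma \ref{lemma: kummer}. In $\OO_K/2\OO_K=\F_8$ the left-hand side is non-zero, so there $\gamma^7=1$ and $u-\theta v=\theta^2$. This is absurd, since $1,\theta,\theta^2$ is a basis of $\F_8$ over $\F_2$.
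\end{proof}

\begin{definition}
For $n\in\{0,1\}$, put $b_i=(\theta_{i+1}-\theta_{i+2})(1-n\theta_i)$ and $X_i=U+\theta_iV+\theta_i^2W$. We let $C_n$ be the curve
\[
b_0X_0^3X_1+b_1X_1^3X_2+b_2X_2^3X_0=0
\]
in the projective plane with coordinates $[U:V:W]$.
\end{definition}

The three terms are permuted by $\sigma$, so $C_n$ is defined over $\Q$. Rescaling the $X_i$ over $\overline\Q$ turns it into the Klein quartic, so it is smooth of genus $3$. We shall use the identity
\begin{equation}\label{eq: linear relation}
\sum_i(\theta_{i+1}-\theta_{i+2})(u-\theta_iv)=0,
\end{equation}
which gives in particular $b_0+b_1+b_2=0$. Each $b_i$ generates the ideal $(\pi)$, so
\[
\alpha=-\frac{b_0}{b_2}=(1+\theta_2)\frac{1-n\theta_0}{1-n\theta_2},\qquad 1-\alpha=-\frac{b_1}{b_2},\qquad\kappa=\alpha(1-\alpha)^2
\]
are units of $\OO_K$. Note that $\alpha\equiv3\pmod\pi$. On $C_n$ consider the functions
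\[
y=\frac{X_1}{X_2},\qquad\lambda=\alpha\,\frac{X_0^3X_1}{X_2^3X_0}.
\]
The equation of the curve says that $1-\lambda=(1-\alpha)y^3X_2/X_0$. It follows that $(\lambda,y)$ maps $C_n$ birationally, over $K$, to the curve
\begin{equation}\label{eq: cyclic model}
\kappa y^7=\lambda(1-\lambda)^2.
\end{equation}
We are interested in the residue disc
\[
D_n=\{P\in C_n(k):\ \lambda(P)\in3+\mm,\ \ y(P)\in1+\mm\}.
\]

\begin{proposition}\label{prop: solutions to points}
The solutions with $v\equiv nu\pmod7$ inject into $C_n(\Q)\cap D_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: kummer} we have $u-\theta v=(1-n\theta)\gamma^7$. Put $\gamma_i=\sigma^i(\gamma)$, and define $U,V,W\in\Q$ by $U+\theta V+\theta^2W=\gamma_0^2/\gamma_1$. At the point $P=[U:V:W]$ we have $X_i=\gamma_i^2/\gamma_{i+1}$, whence
\[
b_iX_i^3X_{i+1}=\frac{b_i\gamma_i^7}{\gamma_0\gamma_1\gamma_2}=\frac{(\theta_{i+1}-\theta_{i+2})(u-\theta_iv)}{\gamma_0\gamma_1\gamma_2}.
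\]
So $P\in C_n(\Q)$ by \eqref{eq: linear relation}. The $\gamma_i$ have the same non-zero residue modulo $\pi$, so $P\in D_n$. Finally, $\lambda(P)=(1+\theta_2)(u-\theta_0v)/(u-\theta_2v)$ determines $[u:v]$.
\end{proof}

\section{Rational points on the curves $C_n$}\label{sec: points}

\begin{theorem}\label{thm: points}
For $n\in\{0,1\}$, the set $C_n(\Q)\cap D_n$ has at most $n+1$ elements.
\end{theorem}

\subsection{Known solutions and proof of Theorem \ref{thm: norm equation}}

\begin{proof}[Proof of Theorem \ref{thm: norm equation} assuming Theorem \ref{thm: points}]
The solution $(1,0)$ has $v\equiv0\pmod7$, and the solutions $(-1,-1)$ and $(-9,5)$ have $v\equiv u\pmod7$. By Proposition \ref{prop: solutions to points} and Theorem \ref{thm: points}, no other solution satisfies either congruence. By Lemma \ref{lemma: two classes}, every solution is in the orbit of one of these three. Their orbits are the nine pairs in the statement.
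\end{proof}

\subsection{An automorphism of order $7$}

Fix $n$, write $C=C_n$ and $D=D_n$, and let $J/\Q$ be the Jacobian of $C$. Over $L$, the curve has the automorphism
\[
\psi:[X_0:X_1:X_2]\mapsto[\zeta^4X_0:\zeta^2X_1:\zeta X_2],\qquad\text{that is,}\qquad(\lambda,y)\mapsto(\lambda,\zeta y).
\]
Since $\sigma$ sends $\zeta$ to $\zeta^2$ and the linear form $X_i$ to $X_{i+1}$, the conjugate ${}^\sigma\psi$ multiplies $X_0,X_1,X_2$ by $\zeta^2,\zeta,\zeta^4$. So ${}^\sigma\psi=\psi^4$. Complex conjugation sends $\psi$ to $\psi^{-1}$. Hence
\begin{equation}\label{eq: conjugates}
\text{the $\Gal(L/\Q)$-conjugates of $\psi$ are }\psi,\psi^2,\dots,\psi^6.
\end{equation}

By \eqref{eq: cyclic model}, the map $\lambda:C\to\PP^1$ is the quotient by $\psi$. The fixed points of $\psi$ are the three points $T_0,T_1,T_\infty\in C(K)$ above $\lambda=0,1,\infty$, and
\begin{equation}\label{eq: divisors}
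\dv\lambda=7T_0-7T_\infty,\qquad\dv(1-\lambda)=7T_1-7T_\infty,\qquad\dv y=T_0+2T_1-3T_\infty.
\end{equation}
By \eqref{eq: conjugates}, the divisor $T_0+T_1+T_\infty$ is defined over $\Q$. So is the map
\[
\iota:C\to J,\qquad P\mapsto[3P-T_0-T_1-T_\infty].
\]

The quotient has genus $0$, so $1+\psi+\dots+\psi^6=0$ on $J$ and $\Z[\psi]\cong\Z[\zeta]$. Put $\phi=1-\psi$. Since $\phi^6$ is $7$ times a unit and $\dim J=3$, the isogeny $\phi$ has degree $7$. Its kernel $J[\phi]$ is therefore generated by the non-zero class $[T_0-T_\infty]$. The dual isogeny $1-\psi^{-1}$ has the same kernel. Thus Proposition \ref{prop: descent map} applies to $\phi$ and $\lambda$ over every field containing $L$.

\subsection{Descent and the rank of $J(\Q)$}

\begin{lemma}\label{lemma: units}
The image of $\delta_L$ is contained in $\OO_L^\times/\OO_L^{\times7}$.
\end{lemma}

\begin{proof}
Let $P\ne T_0,T_\infty$ be a point of $C$ over a finite extension $M$ of $L$, and let $\nu$ be the normalised valuation at a prime of $M$. Recall that $\kappa$ is a unit. Evaluating \eqref{eq: cyclic model} at $P$, we find $\nu(\lambda)=7\nu(y)$ if $\nu(\lambda)>0$, and $3\nu(\lambda)=7\nu(y)$ if $\nu(\lambda)<0$. So $\lambda(P)$ generates the seventh power of a fractional ideal, and so does its norm to $L$. The values of $\delta_L$ are products of such norms and their inverses, and $L$ has class number one.
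\end{proof}

\begin{lemma}\label{lemma: zeta}
If $n=0$, the class of $\zeta$ is not in the image of $\delta_L$.
\end{lemma}

\begin{proof}
We first exhibit a local point. Here $\kappa=(1+\theta_2)\theta_2^2=1+2\theta_2=3-2\theta-2\theta^2$. For $\beta=2\theta-9$ we compute
\[
\beta(1-\beta)^2+\kappa=-7(18\theta^2-82\theta+127)=-7(18\pi^2-10\pi+35)\equiv0\pmod{7\pi}.
\]
So $\beta(1-\beta)^2/\kappa\in-1+7\pi\OO$ is a seventh power in $k$, and there is a point $Q\in C(k)$ with $\lambda(Q)=\beta$.

Suppose that $\delta_L(x)=\zeta$ for some $x\in J(L)$. The element $\zeta$ is not a seventh power in $k$, but becomes one in $k'=\Q_7(\zeta_{49})$, which is cyclic of degree $7$ over $k$. By Proposition \ref{prop: descent map} over $k$ and $k'$, we have $x=\phi x'$ with $x'\in J(k')\setminus J(k)$. The map $\tau\mapsto\tau x'-x'$ is then a non-zero homomorphism $\Gal(k'/k)\to J[\phi]$, so some $\tau$ satisfies $\tau x'-x'=[T_0-T_\infty]$.

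Represent $x'$ by a $k'$-rational divisor $Z$ that avoids $Q$ and $T_1$. There is a function $h\in k'(C)$ with
\[
\dv h=T_0-T_\infty+Z-\tau Z,\qquad h(T_1)=1.
\]
The product of the seven conjugates of $h$ over $k$ has divisor $7T_0-7T_\infty$ and takes the value $1$ at $T_1$, so it equals $\lambda$. Evaluating at $Q$ gives $\beta=N_{k'/k}(h(Q))$. Consequently the unit
\[
N_{k/\Q_7}(\beta)=F(9,2)^2=811^2\equiv43\pmod{49}
\]
is a norm from $\Q_7(\zeta_{49})$. This is impossible, as it is not congruent to $1$ modulo $49$.
\end{proof}

\begin{proposition}\label{prop: rank}
We have $\rk J(\Q)\le n+1$.
\end{proposition}

\begin{proof}
By the Mordell--Weil theorem, $J(L)$ is a finitely generated $\Z[\psi]$-module, say of rank $r$. Its $\phi$-torsion has order $7$, so $J(L)/\phi J(L)$ has dimension $r+1$ over $\F_7$. The space $\OO_L^\times/\OO_L^{\times7}$ has dimension $3$, a basis being given by $\zeta$ and two fundamental units. Lemma \ref{lemma: units} thus gives $r\le2$, and Lemma \ref{lemma: zeta} improves this to $r\le1$ when $n=0$.

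It remains to see that $\rk J(\Q)\le r$. Any $r+1$ points $x_i\in J(\Q)$ satisfy a non-trivial relation $\sum c_ix_i=0$ with $c_i\in\Z[\psi]$. After multiplying it by a power of $\psi$, we may assume that some $c_i$ has non-zero trace from $\Q(\psi)$ to $\Q$. By \eqref{eq: conjugates}, the sum of the six Galois conjugates of the relation is $\sum\Tr(c_i)x_i=0$, a non-trivial relation over $\Z$.
\end{proof}

\subsection{Independence of points in the residue disc}

\begin{proposition}\label{prop: independence}
If $P_1,P_2,P_3\in D$ are distinct, then $\iota(P_1),\iota(P_2),\iota(P_3)$ are linearly independent over $\Z$.
\end{proposition}

\begin{proof}
The differential
\[
\eta=\frac{d\lambda}{7\lambda(1-\lambda)}=\frac{dy}{(1-3\lambda)y}
\]
has divisor $6T_\infty-T_0-T_1$. By \eqref{eq: divisors}, the differentials
\[
\omega_1=y\eta,\qquad\omega_2=y^2\eta,\qquad\omega_4=\frac{y^4\eta}{1-\lambda}
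\]
are regular. For $e\in\{1,2,4\}$ and $P\in C(k)$, put $\ell_e(P)=\int_{[P-T_0]}\omega_e$. The differences of the $T_i$ are torsion, so $\int_{\iota(P)}\omega_e=3\ell_e(P)$. It therefore suffices to prove that the $3\times3$ matrix $(\ell_e(P_i))$ is invertible.

We begin by expanding $\ell_e$ on $D$. Put $\xi=y-1$ and $w=y^7-1$. The derivative $(1-\lambda)(1-3\lambda)$ of $\lambda(1-\lambda)^2$ is a unit when $\lambda\equiv3$. Hence the model \eqref{eq: cyclic model} is smooth over $\OO$ at the point $(3,1)$ of its special fibre, and $\xi$ identifies $D$ with $\mm$. By Hensel's lemma applied to $\lambda(1-\lambda)^2=\kappa(1+w)$, the function $\lambda$ is given on $D$ by a series in $\alpha+w\OO[[w]]$. So
\[
\omega_e=A_e(w)\,y^{e-1}dy\qquad\text{with }A_e\in\OO[[w]]^\times.
\]
Since $e$ is a unit, the operator $e+7(1+w)\frac{d}{dw}$ on $\OO[[w]]$ is inverted by a geometric series. Let $B_e$ be the preimage of $A_e$. It is a unit, because $eB_e\equiv A_e\pmod7$, and by construction $d\bigl(y^eB_e(w)\bigr)=\omega_e$.

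By property (b) of Section \ref{subsec: jacobians}, the function $\ell_e-y^eB_e(w)$ is constant on $D$. Now $\psi$ preserves $D$, fixes $T_0$ and $w$, and multiplies $\omega_e$ by $\zeta^e$. By property (a), composing with $\psi$ multiplies our constant function by $\zeta^e\ne1$, so the constant is $0$. Since $w\equiv\xi^7\pmod7$, we obtain
\begin{equation}\label{eq: expansion}
\ell_e=y^eB_e(w)\equiv B_e(0)\,y^e\pmod{(7,\xi^7)}\qquad\text{in }\OO[[\xi]].
\end{equation}

Suppose that the matrix is singular. Then some combination $\ell=\sum_ec_e\ell_e/B_e(0)$, with the $c_e$ in $\OO$ and not all in $\mm$, vanishes at $P_1,P_2,P_3$. So $\ell$ is divisible in $\OO[[\xi]]$ by $\prod_i(\xi-\xi(P_i))$, which reduces to $\xi^3$ modulo $\mm$. By \eqref{eq: expansion}, the non-zero polynomial
\[
\bar c_1y+\bar c_2y^2+\bar c_4y^4\in\F_7[y]
\]
is divisible by $(y-1)^3$. It must then be a constant multiple of $y(y-1)^3=y^4-3y^3+3y^2-y$. This is impossible, because it has no term in $y^3$.
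\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: points}]
Suppose that $C(\Q)\cap D$ contains $n+2$ distinct points. Their images under $\iota$ lie in $J(\Q)$, and they are independent by Proposition \ref{prop: independence} (if $n=0$, adjoin any third point of the infinite set $D$). This contradicts Proposition \ref{prop: rank}.
\end{proof}

This completes the proofs of Theorems \ref{thm: norm equation} and \ref{thm: main}.

\end{document}
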